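\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
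\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Actions of the plane Cremona group]{On actions of the plane Cremona group in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Urech classified the algebraic homomorphisms from the plane Cremona group $\Cr_2(\C)$ to $\Bir(M)$ for threefolds $M$. We classify them for $\dim M\le5$. Apart from Gizatullin's action on conics, all of them are built from jets at one or two points of the plane. In arbitrary dimension we attach a plane curve to every such homomorphism and bound $\dim M$ sharply in terms of the degrees of its components. As a consequence, every non-trivial action of dimension at most $15$ dominates one of fourteen explicit actions. This fails in dimension $16$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Actions of the Cremona group}
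All varieties are complex and irreducible. Let $\Cr_2=\Bir(\p^2)$, let $x,y$ be affine coordinates, and put $\sigma=(1/x,1/y)$. A homomorphism $\Psi\colon\Cr_2\to\Bir(M)$ is \emph{algebraic} if it restricts to a rational action of the algebraic group $\PGL_3$. We then call $M$ an \emph{action}. Two actions are \emph{conjugate} if they are related by an equivariant birational map.

A \emph{factor} of $M$ is a non-trivial action $M'$ together with a dominant equivariant rational map $M\dashrightarrow M'$. A non-trivial action is \emph{minimal} if all its factor maps are birational. It is \emph{irreducible} if it has no dominant equivariant map to an action $M'$ with $0<\dim M'<\dim M$.

\subsection{Previous results}
The case $\dim M\le2$ goes back to D\'eserti and Cantat \cite{Des,Can}. Write $T$ and $K$ for the tangent and canonical bundles of $\p^2$. The main theorem of Urech \cite[Theorem 1.11, Corollary 1.12]{Ure}, applied to $\Cr_2$, says that a non-trivial action of dimension $3$ is conjugate to $\p^2\times C$ for a curve $C$, to the total space of some $K^l$, or to $\p(T)$. In particular, it has $\p^2$ as a factor. His proof lists the $\PGL_3$-threefolds and determines the image of $\sigma$ for each of them.

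In higher dimension there are examples, due to Gizatullin \cite{Giz} and studied further in \cite{Ure,UZ}, but to my knowledge no classification.

\subsection{Examples}

\begin{example}\label{natural}
Let $J^k$ be the group of $k$-jets of automorphisms of the germ $(\C^2,0)$, and let $\mathrm{Fr}^k\to\p^2$ be the principal $J^k$-bundle of $k$-jets of charts. For every $J^k$-variety $Z$, the group $\Cr_2$ acts on $\mathrm{Fr}^k\times^{J^k}Z$. This is the \emph{natural bundle} with fibre $Z$.
\end{example}

\begin{example}\label{twopoints}
The group $\Cr_2$ acts diagonally on $\p^2\times\p^2$ and on $\p(T)\times\p^2$. It also acts on $\p^2\times\p^2\times C$, where $C$ is a curve with trivial action, and on the total spaces of the line bundles $K^a\boxtimes K^b$ over $\p^2\times\p^2$.
\end{example}

\begin{example}\label{matrices}
Let $R_d$ be the categorical quotient of the space of pairs $(X,Y)$ of $d\times d$ matrices by simultaneous conjugation and transposition. It has dimension $d^2+1$. View a pair as the triple $(1,X,Y)$, where triples are taken up to $(A_i)\mapsto(PA_iQ)$. Let $\PGL_3$ act by linear combinations and $\sigma$ by inverting the three matrices. This is an action (Lemma \ref{models}); compare the noncommutative action constructed by Usnich \cite{Usn}.

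For $1\le k\le d/2$, consider the pairs with $X$ diagonal with distinct entries, $Y$ symmetric and $\operatorname{rank}[X,Y]\le2k$. The closure $S_{d,k}\subset R_d$ of their image is invariant, of dimension $2d+k(2d-2k-1)$. The action on symmetric matrices is Gizatullin's, and the rank condition goes back to Barth \cite{Bar}. Gizatullin's actions on conics, cubics and quartics are $S_{2,1}$, $S_{3,1}$ and $S_{4,2}$. We put $B_1=R_1=\p^2$ and $B_d=S_{d,1}$ for $d\ge2$.
\end{example}

\subsection{Actions in dimension at most five}

\begin{theorem}\label{five}
A non-trivial action of $\Cr_2$ of dimension at most $5$ is conjugate to an action of exactly one of the following kinds:
\begin{enumerate}
\item the natural bundle whose fibre is a $J^3$-variety $Z$ of dimension at most $3$, where $Z$ is unique up to equivariant birational equivalence;
\item an action from Example \ref{twopoints}, or its quotient by an involution that commutes with $\Cr_2$ and lifts the exchange of the two factors $\p^2$;
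\item Gizatullin's action on the $\p^5$ of conics.
\end{enumerate}
\end{theorem}

The involutions in (2) are listed in Section \ref{twolines}. For fourfolds we make (1) explicit as well.

\begin{corollary}\label{four}
A non-trivial action of dimension $4$ is conjugate to exactly one of the following, where $C$ is a smooth projective curve:
\begin{enumerate}
\item $\p^2\times S$, for a surface $S$ taken up to birational equivalence;
\item $K^l\times C$ with $l\ge1$, or $\p(T)\times C$;
\item $\p(T)\times_{\p^2}\p(T)$ or $\p(\Sym^2T)$;
\item the line bundle $\mathcal O_{\p(T)}(a)\otimes K^b$ over $\p(T)$, with $(a,b)\ne(0,0)$ taken up to sign;
\item the bundle of connections on $K$, the bundle of tangent directions equipped with a connection on $K$ in that direction, or the bundle of $2$-jets of unparametrized curves;
\item $\p^2\times\p^2$ or $\Sym^2\p^2$.
\end{enumerate}
\end{corollary}

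\begin{remark}
The fourfolds $\Psi_1$ and $\Psi_2$ of \cite[Proposition 1.5]{Ure} are $\Sym^2\p^2$ and $\p(\Sym^2T)$. The second is stated there to be irreducible, but the adjugate map contracts it equivariantly onto the Veronese surface.
\end{remark}

\subsection{Actions in higher dimension}

\begin{theorem}\label{spectral}
Every non-trivial action $M$ determines a reduced curve $\Sigma$ in the dual plane, defined over $\C(M)$. If $\Sigma$ has $n_d$ geometric components of degree $d$, then
\[
\dim M\ \ge\ 2n_1+\sum_{d\ge2}(4d-3)\,n_d .
\]
Equality holds if and only if $M$ has a dominant, generically finite, equivariant map to $\prod_d\Sym^{n_d}B_d$. It occurs for every choice of the degrees.
\end{theorem}

\begin{theorem}\label{fifteen}
Every non-trivial action of dimension at most $15$ has one of the fourteen actions
\[
\Sym^n\p^2\ (1\le n\le7),\quad \Sym^nS_{2,1}\ (1\le n\le3),\quad S_{3,1},\quad R_3,\quad S_{4,1},\quad S_{4,2}
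\]
as a factor. These are minimal and pairwise non-conjugate. There is a non-trivial action of dimension $16$ with no factor of smaller dimension.
\end{theorem}

In particular, there is no irreducible action of dimension $7$ or $11$.

I do not obtain the minimal actions in all dimensions. Proposition \ref{factor} identifies the components of $\Sigma$ of degree at most $3$ and the ``symmetric'' components of every degree. The remaining components first occur in dimension $16$ and are not classified here.

The proofs are infinitesimal. We show that $x$ and $y$ behave on any action like a pair of matrices: $x$ has eigenvalues, and $y$ has principal minors. The resulting equations are those of the spin Calogero--Moser system \cite{GH}. Together with the identities for extremal elements of Lie algebras \cite{CSUW}, this suggested the computations of Section \ref{components}.

\section{Algebraic homomorphisms and vector fields}

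Fix a non-trivial action $\Psi$ on $M$. Put $L=\C(M)$ and extend derivations of $L$ to an algebraic closure $\Lb$. Every algebraic subgroup $H\subset\Cr_2$ acts algebraically \cite[Proposition 2.3]{Ure}, and its action can be regularized \cite{Wei}. So each vector field in $\Lie H$ has a \emph{lift} to $\Der_\C L$. Lifting respects the bracket of $\Lie H$ and conjugation by $\Cr_2$.

By the Noether--Castelnuovo theorem, the connected groups $\PGL_3$ and $\PGL_2\times\PGL_2$ generate $\Cr_2$. Hence the lifts of their Lie algebras determine the action, and a dominant map that intertwines these lifts is equivariant.

\subsection{The de Jonqui\`eres algebra}
Let $\mathcal J=\PGL_2(\C(x))\rtimes\PGL_2(\C)$ be the group preserving the fibration $x$. Put $\sll_2=\langle\dy,y\dy,y^2\dy\rangle$ and
\[
\jj=(\C(x)\otimes\sll_2)\oplus\langle\dx,x\dx,x^2\dx\rangle .
\]

\begin{lemma}\label{theta}
There is a $\mathcal J$-equivariant homomorphism of complex Lie algebras $\theta\colon\C(x)\otimes\sll_2\to\Der_\C L$ for which
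\[
e(p)=\theta(p\dy),\qquad h(p)=\theta(py\dy),\qquad f(p)=\theta(py^2\dy)
\]
are the derivatives at $t=0$ of the images under $\Psi$ of the maps $y\mapsto y+tp$, $y\mapsto(1+tp)y$ and $y\mapsto y/(1-tpy)$.
\end{lemma}

\begin{proof}
Write $u(p)$, $d(p)$, $l(p)$ for the maps $y\mapsto y+p$, $py$, $y/(1+py)$. The derivatives $e(p)$ exist, commute with each other and are linear in $p$. The same holds for the $f(p)$.

We claim that $\Psi(d(1+tp))(m)$ is holomorphic in $(t,m)$ near $(0,m_0)$, for general $m_0\in M$. After a M\"obius change of $x$ we may assume $p(\infty)\ne\infty$. The zeros of $1+tp$ are then holomorphic functions of some root $t^{1/k}$. Moreover, $d(x-c)$ is conjugate to $d(x)$ by a translation. Factoring $1+tp$ shows that our map is holomorphic in $(t^{1/k},m)$. It depends only on $(t,m)$, which proves the claim. So $h(p)$ exists.

Multiplication of $2\times2$ matrices gives
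\[
u(a)\,l(b)=d(1+ab)\,l(b)\,u(a)\,d(1+ab).
\]
Take $a=sp$ and $b=tq$. The coefficient of $st$ gives $[e(p),f(q)]=2h(pq)$. Thus $h(p)$ is a rational vector field, linear in $p$. Conjugating by $d(1+tq)$ and differentiating gives
\[
[h(q),e(p)]=-e(pq),\qquad[h(q),f(p)]=f(pq),\qquad[h(q),h(p)]=0.
\]
So $\theta$ is a homomorphism.

The maps $d(q)$, the map $y\mapsto1/y$ and the M\"obius maps in $x$ permute the generators $e(p),f(p)$ as they permute the corresponding fields on the plane. Equivariance under $u(t)$, $t\in\C$, follows from the bracket relations. These elements generate $\mathcal J$.
\end{proof}

\begin{lemma}\label{jets}
There are distinct $\lambda_1,\dots,\lambda_r\in\Lb\setminus\C$, with $r\ge1$, integers $m_i\ge1$ and derivations $\xi_{i,k}$ of $\Lb$ such that
\begin{equation}\label{expansion}
\theta(p\,\xi)=\sum_{i=1}^r\sum_{k<m_i}\frac{p^{(k)}(\lambda_i)}{k!}\,\xi_{i,k}\qquad(p\in\C(x),\ \xi\in\sll_2),
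\end{equation}
with $\xi_{i,m_i-1}\ne0$ for $\xi\ne0$. The polynomial $\chi(t)=\prod(t-\lambda_i)$ lies in $L[t]$ and is fixed by $\PGL_2(\C(x))$. Pull-back by a M\"obius map $x\mapsto\gamma(x)$ replaces its roots by the $\gamma(\lambda_i)$.
\end{lemma}

\begin{proof}
The ring $B=L\otimes_\C\C(t)$ is a localization of $L[t]$. Extend $\theta$ linearly over $L$ to $B\otimes\sll_2$, with $t$ in place of $x$. Since $\Der_\C L$ has finite dimension over $L$ and $B$ does not, there is a non-zero $b=\sum a_n\otimes p_n\in B$ with
\[
\sum a_ne(p_n)=\sum a_n[\delta,e(p_n)]=\sum a_n[\delta',[\delta,e(p_n)]]=0
\]
for all $\delta,\delta'$ in a basis of $\Der_\C L$. By the Leibniz rule this holds for all $\delta,\delta'$. Taking them in the image of $\theta$ gives $\theta(bB\otimes\sll_2)=0$.

So the largest ideal $I\subset B$ with $\theta(I\otimes\sll_2)=0$ is non-zero. It is generated by a monic polynomial $P=\prod(t-\lambda_i)^{m_i}\in L[t]$ without roots in $\C$. This gives \eqref{expansion}. The equivariance of $\theta$ gives the assertions on $\chi$. In particular, the image of $\theta$ kills the $\lambda_i$, so the $\xi_{i,k}$ satisfy the relations of $\bigoplus_i\sll_2[\epsilon]/\epsilon^{m_i}$. The maximality of $I$ and the simplicity of $\sll_2$ now give $\xi_{i,m_i-1}\ne0$.

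If $r=0$, the simple group $\PGL_3$ acts trivially. Then so does $\sigma$, since $\sigma$ has order $2$ and $\sigma\circ(1-x,1-y)$ has order $3$. This was excluded.
\end{proof}

We call $\{\lambda_i\}$ the \emph{spectrum} and put $\lambda_{ij}=\lambda_i-\lambda_j$. We write $e_i,h_i,f_i$ for $\xi_{i,0}$ with $\xi=\dy,y\dy,y^2\dy$. These derivations kill all the $\lambda_j$, and derivations with different indices commute.

By \eqref{expansion} we may differentiate the equivariance under M\"obius maps in $x$. So $\theta$ extends to a homomorphism on $\jj$. It agrees with the lifts on $\jj\cap\sll_3$, where $\sll_3=\Lie\PGL_3$. For $x^2\dx+xy\dy$ this holds because its flow is the product of a M\"obius flow and $d(1-tx)^{-1}$. We call the values of $\theta$ lifts as well. Exchanging $x$ and $y$ gives a second algebra $\jj'$ with lifts. The lifts on $\jj$, $\jj'$ and $\sll_3$ agree on the intersections.

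\subsection{Two relations}
Let $W_n$ be the space of vector fields whose coefficients are homogeneous polynomials of degree $n+1$. Every monomial field in $W_0=\gl_2$ or $W_1$ lies in $\jj$ or $\jj'$, so these two spaces have lifts. Let $D$ and $E$ be the lifts of the commuting fields $y\dx$ and $y(x\dx+y\dy)$. For $c\in\C$ put $p_c=1/(x-c)$ and $E_c=E-cD$.

\begin{lemma}\label{relations}
The lifting of $W_1$ is $\gl_2$-equivariant. Moreover,
\begin{align}
[E_c,e(p_c)]&=-3h(p_c)-\theta(\dx),\label{rele}\\
[E_c,h(p_c)]&=-2f(p_c)-D.\label{relh}
\end{align}
\end{lemma}

\begin{proof}
Let $u_{ab}$ and $v_{ab}$ be the lifts of $x^ay^b\dx$ and $x^ay^b\dy$. The bracket with $D$ has the expected value on $u_{20},u_{11},u_{02},v_{02}$, which come from $\jj'$. It also has it on $u_{20}+v_{11}$, which comes from $\sll_3$, and hence on $v_{11}$. By symmetry, the bracket with $v_{10}$ has the expected value on all monomials of $W_1$ except possibly $u_{02}$. The Jacobi identity then settles the remaining cases $v_{20}=[u_{20},v_{10}]$ and $u_{02}=[v_{02},D]$. In particular,
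\[
[D,v_{20}]=3v_{11}-(u_{20}+v_{11}),\qquad[D,v_{11}]=2v_{02}-E.
\]
Conjugation by $(1/x,y/x)\in\PGL_3\cap\mathcal J$ gives \eqref{rele} and \eqref{relh} for $c=0$. A translation gives the general case.
\end{proof}

By \eqref{expansion}, both sides of \eqref{rele} are rational in $c$. The coefficient of $(\lambda_i-c)^{-m_i-1}$ gives
\begin{equation}\label{burgers}
E\lambda_i=\lambda_i\,D\lambda_i .
\end{equation}

\section{The spectral curve}

\subsection{Construction}
Call $u\in\C(x,y)$ a \emph{coordinate} if $u=g^*x$ for some $g\in\Cr_2$. By Lemma \ref{jets}, the polynomial $\chi_u=\Psi(g)^*\chi$ depends only on $u$. Let $N(u)\in L^*$ be the product of its roots.

\begin{proposition}\label{curve}
There is a reduced form $F$ of degree $r$ over $L$ on the space $\langle1,x,y\rangle$ such that $N(\ell_1/\ell_0)=F(\ell_1)/F(\ell_0)$ for all linearly independent $\ell_0,\ell_1$ with complex coefficients.
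\end{proposition}

\begin{proof}
Let $o\in\p^2(\C)$, and let $\ell_0,\ell_1$ span the pencil of lines through $o$. The roots $\lambda$ of $\chi_{\ell_1/\ell_0}$ define $r$ distinct lines $\ell_1=\lambda\ell_0$. These do not depend on the basis, and none is defined over $\C$. Local sections of $\PGL_3\to\p^2$ show that they vary algebraically with $o$. So they form a subscheme $\mathcal D$ of the variety of flags $(o,\ell)$ over $L$. It is finite and \'etale of degree $r$ over an open subset of $\p^2_L$ that contains $\p^2(\C)$.

The flows of $y\dx$ and $y(x\dx+y\dy)$ turn $x$ into $(x+ay)/(1-by)$. The parameters $(a,b)$ are local coordinates for the base point $o$ of this pencil. By \eqref{burgers}, the $i$-th line is, to first order,
\[
x+(a+b\lambda_i)\,y=\lambda_i+(a+b\lambda_i)\,D\lambda_i .
\]
So the projection of $\mathcal D$ to the dual plane has rank one above $a=b=0$. By equivariance the same holds above all of $\p^2(\C)$, which is Zariski dense.

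Hence the closure of $\mathcal D$ is the preimage of a reduced curve $\Sigma=\{F=0\}$. This curve meets every complex pencil transversally, in exactly the $r$ lines above. Therefore $\chi_{\ell_1/\ell_0}(t)=F(t\ell_0-\ell_1)/F(\ell_0)$.
\end{proof}

In particular $N(y/x)=N(y)/N(x)$. Applying $\Cr_2$ gives $N(v/u)=N(v)/N(u)$ whenever $\C(u,v)=\C(x,y)$. Factoring $q\in\C(x)^*$ into linear factors, we obtain
\begin{equation}\label{mult}
N(qv)=\nu(q)N(v)\quad\text{if }\C(x,v)=\C(x,y),\qquad\text{where }\nu(q)=\prod_iq(\lambda_i).
\end{equation}

\subsection{Principal minors}

\begin{proposition}\label{minors}
There are $y_I\in\Lb$, for $I\subset\{1,\dots,r\}$, with $y_\emptyset=1$ and
\[
N(1+qy)=\sum_Iy_I\prod_{i\in I}q(\lambda_i)\qquad(q\in\C(x)^*).
\]
They are killed by the lifts of $\dx,x\dx,x^2\dx$ and by all $\xi_{i,k}$ with $k\ge1$. Writing $y_k=y_{\{k\}}$, we have
\begin{equation}\label{sl2}
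\begin{aligned}
e_ky_I&=y_{I\setminus k},&h_ky_I&=y_I,&f_ky_I&=y_ky_I&&(k\in I),\\
e_ky_I&=0,&h_ky_I&=0,&f_ky_I&=y_ky_I-y_{I\cup k}&&(k\notin I).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\prod A_i$ with $A_i=\Lb[t]/(t-\lambda_i)^{m_i}$. The image of $\C(x)$ is Zariski dense in $A$. By \eqref{mult}, $N(y+sp)=\nu(p)N(y/p+s)$ is a polynomial of degree $r$ in $s$. Taylor's formula and \eqref{expansion} therefore give $N(y+p)=Q(p)$ for a polynomial function $Q$ on $A$. Likewise $N(1/y+p)=Q'(p)$.

For every coordinate $u$, Lemma \ref{jets} gives $N(1+u)=N(u)N(1+1/u)$. Taking $u=qy$ and using \eqref{mult}, we get
\begin{equation}\label{three}
N(1+qy)=\nu(q)\,Q(q^{-1})=N(y)\,Q'(q).
\end{equation}
So $\nu(q)Q(q^{-1})$ is a polynomial function of $q\in A$.

Let $Q_n$ be a non-zero component of $Q$ of multidegree $(n_i)$ with respect to the factors $A_i$. Then $\nu(q)Q_n(q^{-1})$ is a polynomial of multidegree $(1-n_i)$. Hence $n_i\le1$, and this polynomial does not depend on the factors with $n_i=1$. It follows that $Q_n(p)$ is a multiple of $\prod_{n_i=1}p(\lambda_i)$. Thus
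\[
Q(p)=\sum_Iy_I\prod_{i\notin I}p(\lambda_i),
\]
and $y_\emptyset=1$ because $N(y+s)$ is monic in $s$.

The flow of $e(p')$ replaces $Q(p)$ by $Q(p+sp')$. The family defining $h(p')$ replaces $q$ by $(1+sp')q$ in \eqref{three}. The flow of $f(p')$ replaces $N(1+qy)=Q'(q)/Q'(0)$ by $Q'(q-sp')/Q'(-sp')$. A M\"obius map $\gamma$ in $x$ replaces $q$ by $q\circ\gamma$, which is accounted for by its effect on the $\lambda_i$. Differentiating these four rules gives the remaining assertions.
\end{proof}

In particular, $\Sigma$ has the equation
\begin{equation}\label{equation}
N(x+ty-s)=\sum_It^{|I|}y_I\prod_{i\notin I}(\lambda_i-s)=0 .
\end{equation}
Its branches at $t=0$ are the series $s=\exp(tD)\lambda_i$. Hence $D\lambda_i=y_i$.

\subsection{The actions on matrices}
Let $R_4'\subset R_4$ be the closure of the image of the pairs with $X$ diagonal with distinct entries and $\det[X,Y]=0$. The determinant of a $4\times4$ matrix with zero diagonal is irreducible, so $R_4'$ is irreducible of dimension $16$.

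\begin{lemma}\label{models}
The varieties $R_d$, $S_{d,k}$ and $R_4'$ are actions. On each of them, $D=(Y,0)$ and $e(p)=(0,p(X))$. The polynomial $\chi$ is irreducible and is the characteristic polynomial of $X$. The $y_I$ are the principal minors of $Y$ in an eigenbasis of $X$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{UZ}, $\Cr_2$ is generated by $\PGL_3$ and $\sigma$ subject to the following relations: $\sigma^2=1$; $\sigma$ commutes with coordinate permutations; $\sigma$ inverts diagonal maps; and $(\sigma\circ(1-x,1-y))^3=1$. The first three are clear on triples. The last holds because $X\mapsto(1-X)^{-1}$ has order $3$.

The generators preserve symmetric triples. The group $\Cr_2$ is also generated by the affine maps, $(1/x,y/x)$ and $\sigma$, and these multiply $[X,Y]$ on both sides by invertible matrices. Our subvarieties contain the diagonal pairs. So each generator is defined at their general points and gives there a pair whose first matrix has distinct eigenvalues. Hence they are invariant.

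In each case the pairs with $X$ diagonal form an irreducible variety that is stable under permutations. So the characteristic polynomial of $X$ is irreducible. The fields $y\dx$, $x\dy$, $x^2\dx$, $y^2\dy$ lift to $(Y,0)$, $(0,X)$, $(X^2,0)$, $(0,Y^2)$. Taking brackets gives $e(x^n)=(0,X^n)$. By the Cayley--Hamilton theorem and brackets with $f(1)$, the characteristic polynomial lies in the ideal $(P)$ of Lemma \ref{jets}. So it equals $P$. Then $N(y+p)=\det(Y+p(X))$, which gives the last claim.
\end{proof}

The definition of $P$ also shows the following. The spectrum of a product of actions is the union of the spectra. The spectrum of a factor is a subset of the spectrum, with equality if the factor map is generically finite.

\section{The components of the spectral curve}\label{components}

\subsection{Blocks}
For distinct indices put
\[
c_{ij}=f_iy_j=y_iy_j-y_{\{i,j\}},\qquad c_{ijk}=f_if_jy_k .
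\]
These are symmetric in their indices and killed by all the $e_l$. For matrices, $c_{ij}=Y_{ij}Y_{ji}$ and $c_{ijk}=Y_{ij}Y_{jk}Y_{ki}+Y_{ik}Y_{kj}Y_{ji}$. Applying $f_j$, and then $f_k$, to $f_iy_i=y_i^2$ gives
\begin{equation}\label{fc}
f_ic_{ij}=2y_ic_{ij},\qquad f_ic_{ijk}=2y_ic_{ijk}+2c_{ij}c_{ik}.
\end{equation}

Say that $\varphi\in\Lb$ has \emph{weight} $n\in\Z^r$ if $h(q)\varphi=\sum n_iq(\lambda_i)\,\varphi$ for all $q$. Non-zero elements of distinct weights are linearly independent over $\C(\lambda)=\C(\lambda_1,\dots,\lambda_r)$.

A \emph{universal expression of degree $n$} is a polynomial in the $y_I$ that is homogeneous of degree $n$ for $\deg y_I=|I|$, has coefficients rational in the $\lambda_i$ and a parameter $c$, and depends on the action only through $r$. By \eqref{equation}, $D^n\lambda_i$ is universal of degree $n$. The operators $e(p_c)$, $h(p_c)$, $f(p_c)$ preserve universality and change the degree by $-1$, $0$, $1$.

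\emph{A universal expression of degree at most $3$ is determined by its value on $R_r$.} Indeed, each of its weight components involves at most three indices, and the seven principal minors of a general $3\times3$ matrix are algebraically independent. So the usual perturbation formulas for eigenvalues hold on every action:
\begin{equation}\label{perturb}
D^2\lambda_i=2\sum_{j\ne i}\frac{c_{ij}}{\lambda_{ij}},\qquad
D^3\lambda_i=6\sum_{\substack{j<k\\ j,k\ne i}}\frac{c_{ijk}}{\lambda_{ij}\lambda_{ik}}+6\sum_{j\ne i}\frac{(y_j-y_i)c_{ij}}{\lambda_{ij}^2}.
\end{equation}

If $c_{jk}=0$, then $c_{ijk}=0$, and so $c_{ij}c_{ik}=0$ by \eqref{fc}. Hence ``$i=j$ or $c_{ij}\ne0$'' is an equivalence relation. We call its classes \emph{blocks}.

\begin{lemma}\label{blocks}
The blocks are the sets of branches that lie on the same geometric component of $\Sigma$. The component of a block is given by \eqref{equation} with all indices restricted to that block.
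\end{lemma}

\begin{proof}
By \eqref{sl2}, $y_{J\cup k}=(y_k-f_k)y_J$ for $k\notin J$. Induction shows that $f_ky_J=0$ if $J$ does not meet the block of $k$. Hence $y_J=\prod_Iy_{J\cap I}$, where $I$ runs over the blocks, and \eqref{equation} factors accordingly.

Conversely, let $I$ be the set of branches of a component. The sum of these branches is an affine function of $t$. By \eqref{perturb}, $\sum_{i\in I,j\notin I}c_{ij}/\lambda_{ij}=0$. The terms have distinct weights, so they all vanish.
\end{proof}

\subsection{More derivations}
Put
\[
b_{ij}=\lambda_{ij}^2c_{ij},\qquad b_{ijk}=\lambda_{ij}\lambda_{jk}\lambda_{ki}c_{ijk},\qquad\Delta_{ijk}=b_{ijk}^2-4b_{ij}b_{jk}b_{ik}.
\]
Note that $b_{ijk}$ is alternating in its indices.

\begin{lemma}\label{partials}
We have
\begin{equation}\label{Dc}
Db_{ij}=\lambda_{ij}^2\sum_{k\ne i,j}\Big(\frac1{\lambda_{ik}}+\frac1{\lambda_{jk}}\Big)c_{ijk}.
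\end{equation}
There are derivations $\partial_1,\dots,\partial_r$ of $\Lb$ with $\partial_l\lambda_i=\delta_{li}$ that kill all $y_i$, $b_{ij}$ and $b_{ijk}$.
\end{lemma}

\begin{proof}
Put $z=D^2\lambda_i$. Both $Dz$ and $Ez=D^2(\lambda_iD\lambda_i)$ are universal of degree $3$. By \eqref{relh}, so is $E_c(h(p_c)z)$. Now
\[
h(p_c)z=2\sum_{j\ne i}\frac{c_{ij}}{\lambda_{ij}}\Big(\frac1{\lambda_i-c}+\frac1{\lambda_j-c}\Big),\qquad E_c\Big(\frac1{\lambda_j-c}\Big)=-\frac{y_j}{\lambda_j-c}.
\]
The residue at $c=\lambda_j$ shows that $Ec_{ij}-\lambda_jDc_{ij}$ is universal of degree $3$. Exchanging $i$ and $j$ and subtracting, we see that $Dc_{ij}$ is too. So it suffices to check \eqref{Dc} on $R_r$. There $c_{ij}=\operatorname{tr}(\pi_iY\pi_jY)$, where the $\pi_i$ are the eigenprojections of $X$. The formula follows from $D\pi_i=\sum_{k\ne i}(\pi_kY\pi_i+\pi_iY\pi_k)/\lambda_{ik}$.

Next let $c\ne c'$. Put $e=e(p_c)$, $e'=e(p_{c'})$, $h'=h(p_{c'})$ and $w_c=[e,D]$. We compute modulo $\theta(\jj)$. Lemma \ref{relations} gives
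\[
[e,E_{c'}]\equiv(c-c')w_c,\qquad[e',E_{c'}]\equiv0,\qquad[h',E_{c'}]\equiv D.
\]
Also $[h',e]=(e'-e)/(c-c')$. Hence
\[
(c-c')[h',w_c]\equiv[e,[h',E_{c'}]]+[[h',e],E_{c'}]\equiv w_c-w_c=0 .
\]
The same computation is valid on the plane, with the same omitted elements of $\jj$. So the exact value can be read off there: $[w_c,h(q)]=h(p_c\,dq/dx)$ for $q=p_{c'}$. Moreover $w_c\lambda_i=e(p_c)y_i=p_c(\lambda_i)$. As the jets of the $p_{c'}$ span all jets at the spectrum, $w_c$ preserves weights.

By \eqref{Dc}, $w_cb_{ij}=0$. Formula \eqref{Dc} also shows that $D$ sends universal expressions of degree at most $2$ to universal ones. Hence $w_cD^3\lambda_i=eD^4\lambda_i-D(eD^3\lambda_i)$ is universal of degree $3$. By \eqref{perturb}, so is
\[
\sum_{\substack{j<k\\ j,k\ne i}}\frac{w_cb_{ijk}}{\lambda_{ij}^2\lambda_{ik}^2\lambda_{jk}} .
\]
On $R_r$ this sum vanishes. Indeed, $w_c$ keeps $X$ diagonal and kills $[X,Y]$, and $b_{ijk}$ is a polynomial in the entries of $[X,Y]$. So the sum vanishes on $M$. Its terms have distinct weights, and thus $w_cb_{ijk}=0$.

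For $r$ distinct values of $c$, the matrix $(p_c(\lambda_i))$ is invertible. Suitable $\Lb$-linear combinations of the $w_c$ and the $e_i$ now give the $\partial_l$.
\end{proof}

For distinct $i,j,k$, the definitions and \eqref{fc} give $f_kb_{jk}=2y_kb_{jk}$ and
\[
f_kb_{ij}=b_{ijk}\Big(\frac1{\lambda_{kj}}-\frac1{\lambda_{ki}}\Big),\qquad
f_kb_{ijk}=2y_kb_{ijk}+2b_{ik}b_{jk}\Big(\frac1{\lambda_{kj}}-\frac1{\lambda_{ki}}\Big).
\]
So the derivations $s_{kj}=\lambda_{kj}^2[\partial_j,f_k]$, $k\ne j$, satisfy
\begin{equation}\label{s}
\begin{gathered}
s_{kj}b_{jk}=0,\qquad s_{kj}b_{ij}=b_{ijk},\qquad s_{kj}b_{ijk}=2b_{ik}b_{jk},\\
s_{kj}b_{lm}=s_{kj}b_{lmk}=0\quad\text{if }j\notin\{l,m\}.
\end{gathered}
\end{equation}

For a block $I$, let $\mathcal B_I$ be the field generated over $\C$ by the $b_{ij}$ and $b_{ijk}$ with indices in $I$. The derivations $h_j,s_{kj}$ with $j,k\in I$ kill $\mathcal B_{I'}$ for every other block $I'$. Let $\rho_I$ be the rank over $\Lb$ of their restrictions to $\mathcal B_I$. The $\partial_l$ and $e_l$ kill all these fields and are dual to the functions $\lambda_i,y_i$. So these $2r$ functions are algebraically independent over the compositum of the $\mathcal B_I$, and
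\begin{equation}\label{count}
\dim M\ge\sum_I\big(2|I|+\rho_I\big).
\end{equation}

\begin{lemma}\label{independent}
Let $1,2$ belong to a block $I$. Consider $b_{12}$, the $b_{1j}$ and $b_{2j}$ for $j\in I\setminus\{1,2\}$, and those $b_{12j}$ with $\Delta_{12j}\ne0$. The matrix of their derivatives by the $h_j,s_{kj}$ has full rank. In particular, they are algebraically independent, and $\rho_I\ge2|I|-3$. This inequality is strict if some $\Delta_{12j}\ne0$.
\end{lemma}

\begin{proof}
For $j\ne1,2$, the derivations $h_j,s_{1j},s_{2j}$ kill all listed functions that do not involve $j$. On $(u,v,t)=(b_{1j},b_{2j},b_{12j})$ they take the values
\[
(u,v,t),\qquad(0,t,2b_{12}u),\qquad(-t,0,-2b_{12}v).
\]
Here $t\ne0$, because $s_{1j}t\ne0$. The leading $2\times2$ minor is $ut$, and the determinant is $t\Delta_{12j}$. Finally, $h_1b_{12}\ne0$.
\end{proof}

\subsection{Symmetric blocks}
A block is \emph{symmetric} if all its $\Delta_{ijk}$ vanish. It is \emph{standard} if it is symmetric or has three elements. Blocks with at most two elements are symmetric.

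\begin{lemma}\label{symmetric}
Let $I$ be a block with $|I|\ge2$. Assume that there is $o\in I$ with $\Delta_{oij}=0$ for all $i,j\in I$. Then $I$ is symmetric, and the $y_J$, $J\subset I$, are the principal minors of a symmetric matrix $Y$ over $\Lb$.

Moreover, $\omega=(\lambda_{ij}Y_{ij})$ is a generic point over $\C$ of the variety of skew matrices of rank at most $2k$, for some $1\le k\le|I|/2$. This variety has dimension $\rho_I$.
\end{lemma}

\begin{proof}
Choose square roots $Y_{oi}=Y_{io}$ of the $c_{oi}$. Put $Y_{ij}=c_{oij}/(2Y_{oi}Y_{oj})$ and $Y_{ii}=y_i$. Then $Y_{ij}^2=c_{ij}$ and $f_iY_{ol}=Y_{oi}Y_{il}$. For distinct $i,j,l\ne o$, the relation $[f_i,f_j]Y_{ol}=0$ reads
\[
(Y_{oi}Y_{jl}-Y_{oj}Y_{il})\Big(Y_{ij}-\frac{c_{ijl}}{2Y_{il}Y_{jl}}\Big)=0 .
\]
The first factor is non-zero by Lemma \ref{independent}, applied to the pair $i,j$. So $c_{ijl}=2Y_{ij}Y_{jl}Y_{li}$ for all triples, and $I$ is symmetric.

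It follows that $f_lY_{ij}=Y_{il}Y_{lj}$ for all $i,j,l\in I$. The principal minors of $Y$ therefore obey the recursion $y_{J\cup l}=(y_l-f_l)y_J$, so they equal the $y_J$.

We have $b_{ij}=\omega_{ij}^2$ and $b_{ijl}=2\omega_{ij}\omega_{jl}\omega_{li}$. By \eqref{s}, $s_{lj}\omega_{ij}=\omega_{il}\omega_{lj}$, and $s_{lj}$ kills the entries outside row and column $j$. As $\omega_{lj}\ne0$, the vectors $h_j\omega$ and $s_{lj}\omega$ span the tangent space of the $\GL_{|I|}$-orbit of $\omega$. So the complex variety with generic point $\omega$ is $\GL_{|I|}$-stable, and is therefore defined by a rank condition.
\end{proof}

\begin{proposition}\label{factor}
Each standard block $I$ defines a generic point of one of the actions $V_I=\p^2$, $S_{|I|,k}$ or $R_3$. If $n_V$ blocks define points of $V$, these points give a dominant equivariant map $M\dashrightarrow\prod_V\Sym^{n_V}V$.
\end{proposition}

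\begin{proof}
Put $X=\operatorname{diag}(\lambda_i)_{i\in I}$. For a symmetric block, take $Y$ from Lemma \ref{symmetric}, or $Y=y_i$ if $I=\{i\}$. For a non-symmetric block $\{1,2,3\}$, take $Y_{ii}=y_i$ and $Y_{ij}Y_{ji}=c_{ij}$, and let $Y_{12}Y_{23}Y_{31}$ be a root of $t^2-c_{123}t+c_{12}c_{23}c_{13}$. In each case $Y$ is unique up to diagonal conjugation and transposition.

By Lemmas \ref{independent} and \ref{symmetric}, $\dim V_I=2|I|+\rho_I$. The argument for \eqref{count} shows that the pairs $(X,Y)$ form a generic point of $\prod V_I$. The group $\operatorname{Gal}(\Lb/L)$ permutes the $\lambda_i$ and the $y_J$ compatibly. So we obtain a dominant rational map as stated.

It remains to see that this map intertwines $\theta(\jj)$ and $D$, since these generate the lifts of $\sll_3$ and $\sll_2\times\sll_2$. For $\theta(\jj)$ this follows from Proposition \ref{minors} and the proof of Lemma \ref{blocks}. By Lemma \ref{blocks} and \eqref{Dc}, the derivation $D$ acts on the $D^n\lambda_i$ and $b_{ij}$, $i,j\in I$, by the same formulas as on $V_I$. All $y_J$ with $J\subset I$ are algebraic over the field that these functions generate; for $V_I=R_3$ use \eqref{perturb}. So $D$ is intertwined as well.
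\end{proof}

\begin{lemma}\label{sixteen}
If some block is not standard, then $\dim M\ge16$.
\end{lemma}

\begin{proof}
A block with at least five elements gives $\dim M\ge17$. So let $I=\{1,2,3,4\}$ be non-symmetric. By Lemma \ref{symmetric}, each index lies in a triple with $\Delta_{ijk}\ne0$. We may thus assume that $\Delta=\Delta_{123}$ and $\Delta'=\Delta_{124}$ are non-zero. By Lemma \ref{independent}, the seven functions
\[
\beta=b_{12},\qquad(u,v,t)=(b_{13},b_{23},b_{123}),\qquad(u',v',t')=(b_{14},b_{24},b_{124})
\]
are algebraically independent. It is enough to show that $b_{34}$ is transcendental over them. Suppose it is not, and put
\[
G=tt'-2\beta(uv'+u'v),\qquad\varphi=b_{34}+G/(2\beta^2).
\]

By \eqref{s}, the derivations $s_{13}+s_{14}$ and $s_{23}+s_{24}$ kill $\beta,\Delta,\Delta',G$ and $\varphi$. Together with their bracket, they have rank $3$ on the seven functions. So $\varphi$ is an algebraic function of $\beta,\Delta,\Delta',G$.

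For $s=s_{14}$ we have $sG=2\beta(tu'-ut')$, $s^2G=-4\beta^2uu'$ and $s^2b_{34}=2uu'$. Hence
\[
0=s^2\varphi=\varphi_{GG}\,(sG)^2+\varphi_G\,s^2G .
\]
The ratio $(sG)^2/s^2G=2G-\Delta u'/u-\Delta'u/u'$ is transcendental over $\C(\beta,\Delta,\Delta',G)$. So $\varphi_{GG}=\varphi_G=0$, and $s_{14}\varphi=s_{24}\varphi=0$. This means that
\[
\beta b_{143}=tu'-ut',\qquad\beta b_{243}=vt'-tv'.
\]
Therefore $\beta(vb_{143}+ub_{243})=t(u'v-uv')$. We apply $s_{34}$, which kills $\beta,u,v,t$, and obtain
\[
4\beta uv\,b_{34}=t(vb_{143}-ub_{243}).
\]
Substitution turns this into $4\beta^2uv\,\varphi=\Delta(u'v+uv')$. Applying $s_{14}$ gives $0=\Delta ut'$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{spectral} and \ref{fifteen}}

\begin{proof}[Proof of Theorem \ref{spectral}]
The inequality follows from \eqref{count} and Lemmas \ref{blocks} and \ref{independent}. If equality holds, all blocks are symmetric, and $k=1$ in Lemma \ref{symmetric}. Proposition \ref{factor} then gives the required map. Conversely, by Lemma \ref{models} and the remark after it, $\prod\Sym^{n_d}B_d$ has $n_d$ blocks of size $d$. Its dimension is the right-hand side of the inequality.
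\end{proof}

\begin{proof}[Proof of Theorem \ref{fifteen}]
If $\dim M\le15$, all blocks are standard by Lemma \ref{sixteen}. So $M$ has a factor $\Sym^nV$ as in Proposition \ref{factor}. The actions $V$ of dimension at most $15$ are $\p^2$, $S_{2,1}$, $S_{3,1}$, $R_3$, $S_{4,1}$, $S_{4,2}$, of dimensions $2,5,9,10,13,14$. This gives the list. Its members are distinguished by their dimensions and the sizes of their blocks.

Now let $M=\Sym^nV$ or $M=R_4'$, and let $M'$ be a factor. The polynomial $\chi$ of $M$ is irreducible. So $M'$ has the same $\chi$, and hence the same $N$ and the same $y_I$.

For $M=\Sym^nV$, the map of Proposition \ref{factor} is the identity and factors through $M'$. So $M$ is minimal. For $M=R_4'$, no $Y_{ij}$ vanishes, and the entries $Y_{ij}$ with $i,j\le3$ satisfy no relation. So there is a single block, and it is not standard. Lemma \ref{sixteen} gives $\dim M'\ge16$.
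\end{proof}

\section{Classification in dimension at most five}

Let $\dim M\le5$. By Theorem \ref{spectral}, $\Sigma$ is a smooth conic, a line or a pair of lines. We treat these in turn, which proves Theorem \ref{five}.

\subsection{The case of a conic}
There is a generically finite equivariant map $M\dashrightarrow S_{2,1}$. The $\PGL_3$-variety $S_{2,1}$ is birational to the space of conics, whose open orbit has the connected stabilizer $\mathrm{SO}_3$. So the map is birational.

\subsection{The case of a line}
Proposition \ref{factor} gives a canonical equivariant map $M\dashrightarrow\p^2$, with $\lambda_1=x$. Regularize the action of $\PGL_3$ so that this map is a morphism. The fibre $Z$ over the origin is irreducible, because the stabilizer of the origin is connected. Translations identify the preimage of $\A^2$ with $\A^2\times Z$.

Let $\xi$ be a polynomial field in $\jj$, $\jj'$ or $\sll_3$. Brackets with the translations show that its lift has the form
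\begin{equation}\label{taylor}
\xi+\sum_{a,b\ge0}\frac{x^ay^b}{a!\,b!}\,\rho(\dx^a\dy^b\xi),
\end{equation}
where $\rho$ takes values in $\Der_\C\C(Z)$. On the fields of each of the three algebras that vanish at the origin, $\rho$ is a homomorphism.

\begin{lemma}\label{vanishing}
We have $\rho(x^4\dy)=\rho(x^3y\dy)=0$. Moreover, $\rho(x^3\dy)=0$ or $\rho(x^2y^2\dy)=0$.
\end{lemma}

\begin{proof}
Since $P=(t-x)^{m_1}$, there is a least $m\ge1$ such that $\rho$ kills $x^m\sll_2[x]$. We may assume $m\ge4$. The algebra $\sll_2[x]/x^m$ acts on the hypersurface $x=0$ of $\A^2\times Z$. For general $z\in Z$, the stabilizer $\mathfrak s$ of $(0,0,z)$ has codimension at most $4$. Let $\bigoplus x^k\mathfrak s_k$ be its associated graded algebra.

By the minimality of $m$, some linear form $\phi\ne0$ on $\sll_2$ vanishes on $\mathfrak s_{m-1}$. The skew form $\phi([\cdot,\cdot])$ has rank $2$, and $\mathfrak s_k$ is orthogonal to $\mathfrak s_{m-1-k}$. So $\dim\mathfrak s_k+\dim\mathfrak s_{m-1-k}\le4$, and $\mathfrak s$ has codimension at least $m$. Hence $m=4$, and all these inequalities are equalities.

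We have $\mathfrak s_0\subset\mathfrak b=\langle y\dy,y^2\dy\rangle$, and the $\mathfrak s_k$ are $\mathfrak s_0$-stable. It follows that $\mathfrak s_0=\mathfrak s_3=\mathfrak b$ and $y^2\dy\in\mathfrak s_2$. So $\mathfrak s$ contains $x^3\mathfrak b$ and an element $x^2y^2\dy+\kappa x^3\dy$. Its bracket with an element $y\dy+O(x)$ of $\mathfrak s$ is $x^2y^2\dy-\kappa x^3\dy$ modulo $x^3\mathfrak b$. Thus $x^2y^2\dy\in\mathfrak s$. As $z$ is general, the lemma follows.
\end{proof}

By Lemma \ref{cubic} in the Appendix, $\rho$ defines a homomorphism on
\[
\Lie J^3=\gl_2\oplus W_1\oplus W_2 .
\]
(For a bundle already known to be natural, this bound on the order is due to Zajtz \cite{Zaj}.)

This homomorphism integrates to a rational action of $J^3$ on $Z$. Indeed, $\GL_2$ and the flow of $x^2\dx$ act rationally on $Z$, and the $\GL_2$-conjugates of $x^2\dx$ span $W_1$. The algebra $W_1\oplus W_2$ is two-step nilpotent, so the flows of their brackets are commutators of flows. These brackets span $W_2$. Thus the unipotent radical $U$ of $J^3$ is, as a variety, a product of one-parameter groups that act rationally.

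We regularize this action. By \eqref{taylor}, the natural bundle with fibre $Z$ has the same lifts of $\sll_3$ and $\sll_2\times\sll_2$ as $M$. So it is conjugate to $M$.

Conversely, a natural bundle has spectrum $\{x\}$, and its canonical map to $\p^2$ is the projection. So $Z$ and $\rho$ are recovered from the action. This proves the uniqueness in Theorem \ref{five}(1).

\subsection{The case of two lines}\label{twolines}
Now $M$ dominates $\Sym^2\p^2$. Either this map lifts to $\p^2\times\p^2$, or $M$ is the quotient of the action $M\times_{\Sym^2\p^2}(\p^2\times\p^2)$ by an involution. So we may assume that $M$ dominates $\p^2\times\p^2$ equivariantly.

Let $o_1=(0,0)$ and $o_2=(1,1)$. Their common stabilizer $H$ in $\PGL_3$ is connected and solvable. So the fibre $Z$ over $(o_1,o_2)$ is irreducible. If it is a point, we are done. Otherwise we take it to be a smooth projective curve.

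The group $\Gamma$ of maps $(ax+b,cy+d)$ acts simply transitively on an open subset of $\p^2\times\p^2$. This identifies $M$ birationally with $\Gamma\times Z$. The lifts of the polynomial fields in $\jj$ are regular there. Indeed, they lie in finite-dimensional $\Gamma$-modules, so any pole would dominate $\Gamma$. But they are generated by fields with algebraic flows, and such flows map general fibres isomorphically.

If $\xi$ vanishes at $o_1$ and $o_2$, let $\rho(\xi)\in H^0(Z,T_Z)$ be the restriction of its lift. Let $\tau$ be the automorphism of $Z$ induced by $(x,y)\mapsto(y,x)$, which is an element of $H$. The action is determined by $\tau$ and the restriction of $\rho$ to $\jj$.

By Lemma \ref{jets}, $\rho$ kills $x^m(x-1)^m\sll_2[x]$ for large $m$. Modulo this ideal, the fields of $\sll_2[x]$ that vanish at both points form a product of two algebras. In coordinates $(x',y')$ centred at $o_a$, the $a$-th factor is spanned by $y'\dy$ and the nilpotent algebra generated by $x'\dy$ and $y'^2\dy$. Let $\gamma_a,\alpha_a,\beta_a$ be the images of these three elements, in this order. Put $s=\rho(x(x-1)\dx)$.

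The algebra $H^0(Z,T_Z)$ is $\sll_2$ or has dimension at most one. So $\rho$ kills all brackets in the two nilpotent algebras. The elements $s,\gamma_1,\gamma_2$ commute. They act on $\alpha_1,\beta_1,\alpha_2,\beta_2$ with the distinct non-zero weights
\[
(-1,-1,0),\qquad(0,1,0),\qquad(1,0,-1),\qquad(0,0,1).
\]
All these elements span a solvable algebra, so at most one of the last four is non-zero. By symmetry we may assume $\alpha_2=\beta_2=0$. Then
\begin{gather*}
\tau s=\rho(y(y-1)\dy)=\beta_1-\gamma_1+\gamma_2,\\
u:=\rho((x-y)\dy)=\alpha_1-\gamma_1-\gamma_2,\qquad v:=\rho((x-1)(x\dx+y\dy))=s-\gamma_1 .
\end{gather*}
The fields $u,v,\tau u,\tau v$ span $\rho(\Lie H)$.

Suppose $\beta_1\ne0$. Then $\langle\gamma_1,\beta_1\rangle$ has trivial centralizer, so $s=\gamma_2=0$. This contradicts $\tau s=\beta_1-\gamma_1\ne0$.

Suppose $\alpha_1\ne0$. Choose a coordinate $z$ on $Z=\p^1$ with $\alpha_1=\partial_z$ and $\gamma_1=z\partial_z$. The weights give $\gamma_2=0$ and $s=\gamma_1$. So $\tau s=-s$, and $\tau(z)=\kappa/z$ for some $\kappa$. Since $H$ is solvable, $u=(1-z)\partial_z$ and $\tau u$ have a common zero. This forces $\kappa=1$. So there is only one such action, and it is $\p(T)\times\p^2$.

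Finally, suppose $\alpha_1=\beta_1=0$. If $\rho=0$, we get $\p^2\times\p^2\times Z$. Otherwise we use that $s,u,v$ generate commuting actions of $\C^*$. Hence $Z=\p^1$, and $s,\gamma_1,\gamma_2$ are integer multiples of $z\partial_z$ for some coordinate $z$. We claim that $\tau$ fixes $z\partial_z$. The fields
\[
n_1=v-\tau v,\qquad n_2=(v-u)-\tau(v-u)
\]
are the images of the two root vectors of $\Lie H$. So they are nilpotent, and at most one is non-zero.

If $s\ne0$, then $\tau s=\gamma_2-\gamma_1$ shows that $\tau$ sends $z\partial_z$ to $\pm z\partial_z$. With the minus sign, nilpotency gives $u=v=0$. Then $\tau s=-2s$, which is absurd. If $s=0$, then $u=2v\ne0$ and $n_2=-n_1$, so $\tau v=v$. This proves the claim.

Hence $s=\gamma_2-\gamma_1$, and the two integers $\gamma_a/(z\partial_z)$ determine $\rho$, also on $\Lie H$. As $H$ is connected, they determine $\tau$. Every pair of integers is realized by some $K^a\boxtimes K^b$. This completes the proof of Theorem \ref{five}.

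The same data describe the involutions in Theorem \ref{five}(2), because equivariant isomorphisms over $\p^2\times\p^2$ are isomorphisms of $Z$ that respect $\rho$. On $\p^2\times\p^2\times C$ they are the exchange times an automorphism of $C$ of order at most $2$. For $a\ne0$, they are $\pm$ the exchange on $K^a\boxtimes K^a$. On $K^a\boxtimes K^{-a}$ there is one up to conjugacy, namely the exchange followed by inversion in the fibres. The other actions admit none.

\subsection{Proof of Corollary \ref{four}}
By Theorem \ref{five}, it remains to list the $J^3$-surfaces $Z$ up to equivariant birational equivalence. Let $B\subset\GL_2$ be a Borel subgroup.

Assume first that $U$ acts trivially. If $\SL_2$ does too, then $\GL_2$ acts trivially, or by $\det^l$ on the first factor of $\A^1\times C$. If $\SL_2$ acts non-trivially and the $\GL_2$-orbits are curves, then $Z=\p^1\times C$. Otherwise $Z=\GL_2/H$ with $\dim H=2$. Such an $H$ is conjugate to a maximal torus, to its normalizer, or to the kernel of a non-trivial character of $B$. This character is unique up to inversion. We obtain (1)--(4).

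Assume that $U$ has an open orbit. Then the stabilizer of a point of this orbit contains a conjugate of $\GL_2$. So it is determined by a $\GL_2$-submodule of codimension $2$ in $W_1\oplus W_2$. The irreducible summands have dimensions $2,4,3,5$, so there is only one possibility.

Assume that the general $U$-orbits are curves. The stabilizer $U_z$ has codimension one, so it contains $[U,U]$. It defines a hyperplane of $W_1$ that is constant along $U$-orbits. This gives an equivariant map from $Z$ onto an orbit of dimension at most one in $\p(W_1^*)$. There are two such orbits, both isomorphic to $\GL_2/B$. In each case $Z$ has an open orbit $J^3/H$, where $H/U_z$ is a complement of $U/U_z$ in $B\ltimes U/U_z$. All complements are conjugate, since the scalars act non-trivially on $U/U_z$.

So there are at most three surfaces on which $U$ acts non-trivially. The bundles in (5) realize the three cases. \qed

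\appendix
\section{Brackets of polynomial vector fields}

\begin{lemma}\label{cubic}
Let $\rho$ be given by homomorphisms to a Lie algebra from the polynomial fields vanishing at the origin in $\jj$, $\jj'$ and $\sll_3$, which agree on the intersections. Assume that $\rho$ satisfies the conclusion of Lemma \ref{vanishing}. Then its restriction to $\gl_2\oplus W_1$ extends to a homomorphism on $\Lie J^3$.
\end{lemma}

\begin{proof}
As in Lemma \ref{relations}, $\rho$ is $\gl_2$-equivariant on $W_1$. Let $V_n$ be the irreducible $\SL_2$-module of dimension $n+1$. Then $W_1=V_1\oplus V_3$, with $V_1\subset\sll_3$, and $W_2=V_2\oplus V_4$. The bracket $\Lambda^2W_1\to W_2$ is onto, with kernel $V_4\oplus V_0\oplus V_0$. This kernel is generated by
\[
(x^2\dx+2xy\dy)\wedge x^2\dy,\qquad\Lambda^2V_1,\qquad x^2\dx\wedge y^2\dy .
\]
Indeed, the first element has weight $4$, and only the last has a non-zero component in $V_0\subset\Lambda^2V_3$. These three relations hold in $\jj$ or $\sll_3$. So $\rho$ extends equivariantly to $W_2$, compatibly with brackets. The extension agrees with $\rho$ on $\jj\cap W_2$, which is spanned by brackets from $\jj\cap W_1$. The same holds for $\jj'$.

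It remains to show that $[\rho(W_1),\rho(W_2)]=0$. Put $u_{ab}=\rho(x^ay^b\dx)$ and $v_{ab}=\rho(x^ay^b\dy)$. For $a+b\in\{2,3\}$, the operator $\delta=[u_{01},\cdot\,]$ satisfies
\[
\delta u_{ab}=a\,u_{a-1,b+1},\qquad\delta v_{ab}=a\,v_{a-1,b+1}-u_{ab}.
\]
We descend through the weights of $\SL_2$, all of which are odd.

\emph{Weight $7$.} We have $[v_{20},v_{30}]=0$, computed in $\jj$.

\emph{Weight $5$.} The brackets $[v_{20},v_{21}]$, $[u_{20},v_{30}]$ and $[v_{11},v_{30}]$ are multiples of $v_{40}=0$. Then $\delta[v_{20},v_{30}]=0$ gives $[v_{20},u_{30}]=0$.

\emph{Weight $3$.} The brackets $[v_{20},v_{12}]$, $[u_{20},v_{21}]$, $[v_{11},v_{21}]$ and $[v_{02},v_{30}]$ are multiples of $v_{31}=0$. The others are
\[
a_1=[v_{20},u_{21}],\quad a_2=[u_{20},u_{30}],\quad a_3=[v_{11},u_{30}],\quad a_4=[u_{11},v_{30}].
\]
Applying $\delta$ to the four brackets of weight $5$ gives
\[
a_1=0,\qquad a_2=2a_4,\qquad a_3=-a_4,\qquad 2a_3-a_2+3a_1=0.
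\]
So all of them vanish.

\emph{Weight $1$.} Computing in $\jj$ and $\jj'$, we get
\[
[u_{20},v_{12}]=[v_{11},v_{12}]=-[v_{02},v_{21}]=v_{22},\qquad[u_{20},u_{21}]=0 .
\]
Applying $\delta$ to $[u_{20},v_{21}]$, $[u_{20},u_{30}]$ and $[u_{11},v_{30}]$ gives
\[
[u_{11},v_{21}]=-v_{22},\qquad[u_{11},u_{30}]=0,\qquad[u_{02},v_{30}]=3v_{22}.
\]
By assumption $v_{30}=0$ or $v_{22}=0$, so $v_{22}=0$ in both cases. Now apply $\delta$ to $[v_{11},v_{21}]$, $[v_{11},u_{30}]$, $[v_{20},u_{21}]$ and $[v_{20},v_{12}]$. This shows in turn that $[v_{11},u_{21}]$, $[v_{02},u_{30}]$, $[v_{20},u_{12}]$ and $[v_{20},v_{03}]$ vanish.

All eleven brackets of weight $1$ are therefore zero. A finite-dimensional $\SL_2$-module with only odd weights and no vector of weight $1$ is zero.
\end{proof}

\end{document}
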